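# A short proof that the Morse–Bott–Kirwan condition is local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm and Karshon proved that a smooth function that is minimally degenerate in Kirwan's sense near every point is minimally degenerate globally. We give a short proof of their theorem, including its co-orientability statement. Instead of gluing local minimizing manifolds, we write down a global one. Near the critical points of index $k$, it is the set where $df$ vanishes on the $k$ lowest eigendirections of the Hessian. The verification uses the implicit function theorem once and Taylor's formula once.

## 1. Introduction

Manifolds are smooth, paracompact and without boundary, and their components may have different dimensions. Submanifolds are embedded but need not be closed. For a critical point $c$ of a smooth function $f\colon M\to\mathbb R$, we write $H_c$ for the Hessian. The *index* $\operatorname{ind}c$ is the largest dimension of a subspace of $T_cM$ on which $H_c$ is negative definite.

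The following definition is Kirwan's [Ki], in the form used in [HK].

**Definition.** Let $C\subset\operatorname{Crit}f$ be a closed set on which $f$ is constant. A *minimizing manifold* for $f$ along $C$ is a submanifold $N\supset C$ such that:

1. for each $c\in C$, the space $T_cN$ is maximal among the subspaces of $T_cM$ on which $H_c$ is positive semidefinite;
2. $f|_N$ attains its minimum exactly on $C$.

The function $f$ is *minimally degenerate* if $\operatorname{Crit}f$ is a locally finite disjoint union of closed sets along which minimizing manifolds exist.

**Theorem** (Holm–Karshon [HK, Theorem 2.8]). *Let $f\colon M\to\mathbb R$ be smooth. Suppose that every point of $M$ has an open neighbourhood $U$ such that $f|_U$ is minimally degenerate. Then $f$ is minimally degenerate.*

*If in addition $M$ has an almost complex structure $J$ such that $H_c$ is $J$-invariant at every critical point $c$, then the minimizing manifolds can be chosen co-orientable.*

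### The known proof

The only earlier proof we know is the one in [HK]. Recent work that uses the theorem, such as [Si], quotes it from there. That proof occupies Sections 3–6 of [HK] and has five stages.

1. Construct a subbundle $E\subset TM$ near $C$ that is maximal negative definite for the Hessian along $C$ (Lemma 4.1).
2. Turn defining equations of the local minimizing manifolds into sections of $E$, and glue them using a partition of unity and a convexity property of projections. This gives a provisional submanifold that satisfies condition 1, but possibly not condition 2 (Lemmas 4.2 and 4.3).
3. Use a tubular neighbourhood of the provisional submanifold to fibre a neighbourhood of $C$ (Proposition 3.4).
4. Show that the fibrewise critical points of $f$ form a second submanifold that satisfies condition 1 (Lemma 6.1).
5. Use a second tubular neighbourhood to make these points fibrewise maxima. Deduce condition 2 by comparison with the local minimizing manifolds (Section 6).

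### What is new

We show that no fibration is needed. For *any* subbundle $E$ as in stage 1, integrable or not, the set

$$R_E=\{\,p \;:\; df_p|_{E_p}=0\,\}$$

is already a minimizing manifold near $C$. The reason is that, in a chart, a point $p\in R_E$ maximizes $f$ on a disc in the affine plane $p+E_p$, and this disc meets the local minimizing manifold. The discs for different points, or different charts, do not have to fit together.

This removes stages 2 and 3 altogether, and replaces stages 4 and 5 by the local lemma in Section 2. The proof has no gluing, no provisional submanifold and no tubular neighbourhood. Its only global choice is a Riemannian metric.

Two ideas are taken from [HK]: using an eigenbundle for $E$, and comparing a maximum in the negative directions with a point of a local minimizing manifold. The proof does not rely on any result of [HK]. For the eigenbundle, $R_E$ is the *height ridge* of image analysis [EGMPS]. Such sets are also used to construct submanifolds in statistics and manifold fitting [GPVW, FMN].

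## 2. The local lemma

**Lemma.** *Let $c$ be a critical point of $f$. Let $Z$ be a submanifold of codimension $k$ through $c$ on which $f\ge f(c)$, with equality only at critical points of $f$. Let $E$ be a smooth rank $k$ subbundle of $TM$, defined near $c$, such that $H_c$ is negative definite on $E_c$. Then for every sufficiently small open neighbourhood $V$ of $c$:*

*(i) $R_E\cap V$ is a submanifold, and $T_pM=T_pR_E\oplus E_p$ at each of its points $p$;*

*(ii) $f\ge f(c)$ on $R_E\cap V$, with equality only at critical points of $f$.*

*Proof.* (i) Let $X_1,\dots,X_k$ be a frame of $E$ near $c$. There $R_E$ is the zero set of $F=(X_1f,\dots,X_kf)$. The matrix of $dF_p|_{E_p}$ is $\big(X_jX_if(p)\big)$. At the critical point $c$ it equals $\big(H_c(X_j,X_i)\big)$, which is invertible. So $dF_p|_{E_p}$ is invertible for $p$ near $c$, and the implicit function theorem gives (i).

(ii) Choose coordinates in which $c=0$ and $Z$ coincides with a linear subspace $L\subset\mathbb R^n$. By continuity, there is a coordinate ball $B$ about $0$ such that

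$$D^2f(q)\ \text{ is negative definite on } E_p\qquad\text{for all }p,q\in B. \tag{1}$$

Since $0$ minimizes $f$ on $L\cap B$, the form $H_c$ is positive semidefinite on $L$, and so $L\cap E_0=0$. Hence $\mathbb R^n=L\oplus E_p$ for $p=0$, and therefore for all $p$ near $0$. Write

$$p=z+e,\qquad z\in L,\quad e\in E_p .$$

Then $z\to0$ as $p\to0$, so $p$ and $z$ both lie in $B$ when $p$ is small.

Suppose that such a $p$ lies in $R_E$. Then $df_p(e)=0$, so Taylor's formula gives a point $q$ on the segment from $p$ to $z$ with

$$f(c)\;\le\; f(z)\;=\;f(p)+\tfrac12\,D^2f(q)(e,e)\;\le\; f(p).$$

The first inequality holds because $z\in Z$, and the second holds by (1). If $f(p)=f(c)$, both are equalities. The first then says that $z$ is critical, and the second says that $e=0$. So $p=z$ is critical. ∎

## 3. Proof of the theorem

We use one standard fact of linear algebra.

> **(L)** Let $H$ be a symmetric bilinear form of index $k$ that is positive semidefinite on a subspace $S$. Then $S$ is maximal with this property if and only if $\operatorname{codim}S=k$.

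Indeed, every such $S$ meets a $k$-dimensional negative definite subspace trivially, so $\operatorname{codim}S\ge k$. This proves "if". Conversely, a maximal $S$ contains $\ker H$, so after passing to the quotient we may assume that $H$ is nondegenerate. A vector $v\in S^\perp$ with $H(v,v)>0$ could be adjoined to $S$. Hence $S^\perp$ meets a positive definite subspace of codimension $k$ trivially, and $\operatorname{codim}S=\dim S^\perp\le k$.

**Step 1: the pieces of the critical set.** Let $c$ be a critical point, and let $U_c$ be an open neighbourhood of $c$ on which $f$ is minimally degenerate. The pieces of $\operatorname{Crit}(f|_{U_c})$ that do not contain $c$ have a closed union in $U_c$, and we remove it from $U_c$. There is then a minimizing manifold $Z_c\subset U_c$ along all of $U_c\cap\operatorname{Crit}f$. Shrink $U_c$ so that $Z_c$ has constant codimension. By (L), every critical point $c'\in U_c$ satisfies

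$$f(c')=f(c),\qquad \operatorname{ind}c'=\operatorname{codim}Z_c=\operatorname{ind}c. \tag{2}$$

Thus the value and the index are locally constant on the closed set $\operatorname{Crit}f$. The sets

$$C_{a,k}=\{c\in\operatorname{Crit}f:\ f(c)=a,\ \operatorname{ind}c=k\}$$

therefore form a locally finite partition of $\operatorname{Crit}f$ into closed sets. Fix a nonempty $C=C_{a,k}$. We must find a minimizing manifold along $C$.

**Step 2: the bundle.** Choose a Riemannian metric. Let $A=\nabla\operatorname{grad}f$, a smooth self-adjoint endomorphism of $TM$ that represents $H_c$ at every critical point $c$.

If $J$ is given, choose the metric to be $J$-invariant, and replace $A$ by $\frac12(A-JAJ)$. This endomorphism is self-adjoint and commutes with $J$. It agrees with the original one at critical points, because the Hessian is $J$-invariant there.

Let $\lambda_1(p)\le\lambda_2(p)\le\cdots$ be the eigenvalues of $A_p$. Put $\lambda_0=-\infty$, and put $\lambda_j(p)=+\infty$ for $j>\dim T_pM$. The set

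$$W=\{\lambda_k<\lambda_{k+1}\}$$

is open. It contains $C$, because $\lambda_k<0\le\lambda_{k+1}$ on $C$.

For $p\in W$, let $E_p$ be the sum of the eigenspaces for $\lambda_1(p),\dots,\lambda_k(p)$. These spaces form a smooth rank $k$ subbundle $E$. Indeed, the orthogonal projection onto $E_p$ is given locally by

$$\frac1{2\pi i}\oint(\zeta-A_p)^{-1}\,d\zeta,$$

over a fixed circle that encloses these $k$ eigenvalues and no others. For $c\in C$, the form $H_c$ is negative definite on $E_c$. If $J$ is given, then $E$ is $J$-invariant, so it is a complex vector bundle and hence orientable.

**Step 3: the minimizing manifold.** For each $c\in C$, apply the Lemma to $Z_c$ and $E$ to obtain an open neighbourhood $V_c\subset U_c\cap W$ of $c$. Put

$$N=R_E\cap\bigcup_{c\in C}V_c .$$

Then $N\supset C$, because $df$ vanishes at the points of $C$. By (i), $N$ is a submanifold of codimension $k$ whose normal bundle is isomorphic to $E|_N$. In particular, $N$ is co-orientable if $J$ is given.

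By (ii), $f\ge a$ on $N$, with equality only at critical points. By (2), all critical points in $V_c$ belong to $C$. So $f|_N$ attains its minimum exactly on $C$, which is condition 2.

Finally, each $c\in C$ is a critical point of $f$ and a minimum of $f|_N$, so $H_c$ is positive semidefinite on $T_cN$. Since $T_cN$ has codimension $k=\operatorname{ind}c$, fact (L) gives condition 1. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Symmetry.** Suppose that a group acts on $M$ preserving $f$, the metric, and $J$ if it is given. Then it preserves $C$, $W$, $E$ and $R_E$. Replacing $\bigcup V_c$ by the union of its translates makes $N$ invariant. So the same proof gives invariant minimizing manifolds.

**The gradient.** Along $N$, the bundle $E$ is a complement to $TN$ on which $df$ vanishes. Hence the gradient of $f$ is tangent to $N$ for any metric that makes $E$ orthogonal to $TN$. This is the tangency used in Kirwan's stratification [Ki, §10].

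**The normal form.** Holm and Karshon deduce the following characterization from the theorem. We include it for completeness, following their derivation.

**Corollary** ([HK, Theorem 2.9]). *The following are equivalent.*

*(a) Near each critical point there are coordinates $(x,y)$, centred at that point, in which $f=g(y)-|x|^2$, where $g$ has minimal value $g(0)$ and no other critical value.*

*(b) The same holds with $-|x|^2$ replaced by some Morse–Bott function $h(x)$.*

*(c) $f$ is minimally degenerate.*

*Proof.* Clearly (a) implies (b).

Assume (b). The Morse–Bott lemma [BH] gives coordinates $x=(u,v,w)$ near $0$ in which $h=h(0)+|u|^2-|v|^2$. Locally, the critical set of $f$ is then $\{u=0,\ v=0,\ g(y)=g(0)\}$, and $\{v=0\}$ is a minimizing manifold along it. The theorem gives (c).

Assume (c), and let $c$ be a critical point of index $k$. The Morse lemma with parameters [Hö, Lemma C.6.1], applied to $k$ directions on which $H_c$ is negative definite, gives centred coordinates $(x,y)$ with $x\in\mathbb R^k$ and $f=g(y)-|x|^2$ for some smooth $g$. Let $E$ be spanned by the $\partial/\partial x_i$. Then $R_E=\{x=0\}$, so the Lemma gives $g\ge g(0)$ near $0$. If $y$ near $0$ is critical for $g$, then $(0,y)$ is critical for $f$, and (2) gives $g(y)=g(0)$. This is (a). ∎

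## References

[BH] A. Banyaga and D. E. Hurtubise, *A proof of the Morse–Bott lemma*, Expo. Math. 22 (2004), 365–373.

[EGMPS] D. Eberly, R. Gardner, B. Morse, S. Pizer and C. Scharlach, *Ridges for image analysis*, J. Math. Imaging Vision 4 (1994), 353–373.

[FMN] C. Fefferman, S. Mitter and H. Narayanan, *Testing the manifold hypothesis*, J. Amer. Math. Soc. 29 (2016), 983–1049; arXiv:1310.0425.

[GPVW] C. R. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman, *Nonparametric ridge estimation*, Ann. Statist. 42 (2014), 1511–1545; arXiv:1212.5156.

[HK] T. Holm and Y. Karshon, *The Morse–Bott–Kirwan condition is local*, Res. Math. Sci. 3 (2016); arXiv:1407.3526.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[Ki] F. C. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Mathematical Notes 31, Princeton University Press, 1984.

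[Si] A. Si, *Fiber-connectivity of almost-toric systems in four-dimension*, arXiv:2611.02165 (2026).
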